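\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,tikz-cd}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
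\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bPerf}{\mathbf{Perf}}
\newcommand{\Syz}{\widetilde{\mathbf{Syz}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\DCoh}{DCoh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Shifted Lagrangian structures on syzygy stacks by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lampetti--Morstabilini \cite{LM26} proved that, on a possibly singular strong Calabi--Yau scheme, taking syzygies turns a shifted Lagrangian in the stack of perfect complexes into a new one. We give a simpler proof. The syzygy correspondence is isotropic because the symplectic form is additive, and a dimension count at the zero morphism shows that every isotropic structure on it is non-degenerate. The same count gives the refinement of the theorem to relative Calabi--Yau structures.
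\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mukai \cite{Muk84} discovered that the moduli space of simple sheaves on a K3 surface is symplectic. Pantev--Toën--Vaquié--Vezzosi \cite{PTVV13} traced this to a $(2-d)$-shifted symplectic form $\omega$ on the derived stack $\bPerf(X)$ of perfect complexes on a Calabi--Yau variety $X$ of dimension $d$. Brav--Dyckerhoff \cite{BD19,BD21} then obtained such forms, and Lagrangians for them, from Calabi--Yau structures on categories and functors.

On a K3 surface, Fantechi--Miró-Roig \cite{FMR25} found that generalized syzygy bundles, which are kernels of surjections $W\otimes\OO_X\to F$, produce new Lagrangian subspaces out of old ones. Lampetti--Morstabilini \cite{LM26} lifted this construction to $\bPerf(X)$, in every dimension and allowing singularities. The purpose of this note is to give a simpler proof of their main theorem.

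\medskip

Let $k$ be an algebraically closed field of characteristic zero, and let $p\colon X\to\Spec(k)$ be a \emph{strong Calabi--Yau scheme} of dimension $d>0$. This means that $X$ is proper and connected, that its dualizing complex is equivalent to $\OO_X[d]$, and that
\[
\Gamma(X,\OO_X)\simeq k\oplus k[-d].
\]
Let $\Syz(X)$ be the derived stack whose $A$-points are the \emph{triples} $(W,F,g)$ with $W\in\Perf(A)$, $F\in\Perf(X_A)$ and $g\colon p^*W\to F$. Sending a triple to $\fib(g)$ and to $F$ defines a morphism
\[
\pi=(\fib,\ev_1)\colon\Syz(X)\to\bPerf(X)\times\bPerf(X).
\]
Given $i\colon\cL\to\bPerf(X)$, let $q\colon\Syz^{\cL}(X)\to\Syz(X)$ be the base change of $i$ along $\ev_1$. As in \cite{LM26}, a Lagrangian in an $n$-shifted symplectic stack is called $(n-1)$-shifted.

\begin{theorem}[{\cite[Theorems 1.0.1 and 4.2.5]{LM26}}; see Theorems \ref{thm:main} and \ref{thm:main_CY}]\label{thm:intro_main}
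Let $X$ be a strong Calabi--Yau scheme of dimension $d>0$. For every $(1-d)$-shifted Lagrangian $i\colon\cL\to\bPerf(X)$, there is a $(1-d)$-shifted Lagrangian structure on
\[
\fib\circ\, q\colon\Syz^{\cL}(X)\to\bPerf(X).
\]
If the structure on $i$ is induced by a relative left Calabi--Yau structure of dimension $d+1$, then so is the one on $\fib\circ\, q$.
\end{theorem}

The two proofs in \cite{LM26} compose $i$ with two auxiliary Lagrangians. One is the stack of exact triangles, mapping to $\bPerf(X)^3$, which is Lagrangian by \cite[Corollary 6.5]{BD21} or \cite[Theorem 3.1.6]{Bu25}. The other is $p^*\colon\bPerf(k)\to\bPerf(X)$, for which the authors construct a relative Calabi--Yau structure or, alternatively, a boundary structure. Each of these inputs rests on exhibiting a particular homotopy and proving it non-degenerate. We use neither of them, because the choice of homotopy turns out to be irrelevant.

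\begin{theorem}[Theorem \ref{thm:correspondence}]\label{thm:intro_correspondence}
The morphism $\pi$ admits an isotropic structure for $\omega\boxplus\omega$, and every isotropic structure on it is Lagrangian.
\end{theorem}

Isotropy holds because $\omega$ is additive on the fiber sequence $\fib(g)\to p^*W\to F$ and vanishes on its middle term. Non-degeneracy is an open condition, so by rescaling $g$ it suffices to check it where $g=0$. There the differential of $\pi$ is injective on cohomology and its image has half the dimension of the target. This forces non-degeneracy, whatever the homotopy. Composing with $i$ gives the first assertion of Theorem \ref{thm:intro_main}, and the second follows from the same count.

\medskip

Several ingredients have precedents. Isotropy together with a dimension count is the classical way to recognize a Lagrangian. Additivity also underlies the isotropic structure on exact triangles of \cite{BD19,BD21}. Degenerating a filtered object to its associated graded is standard in the study of filtered points \cite{HL20}, and it is the geometry behind \cite[Theorem 3.1.6]{Bu25}. The final composition step is due to Calaque \cite{Cal15}, and for categories to Brav--Dyckerhoff \cite{BD19}; it is also the last step in \cite{LM26}. What we add is the observation that, after degeneration, the classical count suffices and no homotopy has to be computed.

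\subsection{Linear overview}
Section \ref{sec:lagrangian} contains the dimension criterion, the composition lemma and the additivity of $\omega$. In Section \ref{sec:main} we prove Theorem \ref{thm:intro_correspondence} and the first assertion of Theorem \ref{thm:intro_main}. Section \ref{sec:CY} proves the second assertion. The formulation of the theorem in \cite{LM26} identifies $\bPerf(X)$ with the moduli of objects of $\IndCoh(X)$. Appendix \ref{app} gives a short proof of this identification, so that no result of \cite{LM26} is assumed.

\subsection*{Notations}
\begin{itemize}
\item We fix $k$, $X$ and $d>0$ as above, together with a trivialization of the canonical bundle of $X$. We write $\cM=\bPerf(X)$ and $\cS=\Syz(X)$.
\item For a simplicial commutative $k$-algebra $A$, we put $X_A=X\times\Spec(A)$. All base changes of $p$ are denoted by $p$.
\item Categories are stable $k$-linear $\infty$-categories, and functors are $k$-linear and exact. The symbols $\Hom$, $\End$ and $\Gamma$ denote complexes.
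\item $\DCoh(X)$ is the category of complexes with bounded coherent cohomology, and $\IndCoh(X)$ is its Ind-completion.
\item For $V\in\Perf(k)$, we put $h(V)=\sum_j\dim\mathrm{H}^j(V)$.
\end{itemize}

\section{Shifted Lagrangian structures}\label{sec:lagrangian}

In this section we recall the definitions and prove three short lemmas.

\subsection{Non-degeneracy}

A \emph{null sequence} in a stable category is a diagram $U\xrightarrow{a}V\xrightarrow{b}U'$ together with a null-homotopy of $ba$. Its \emph{defect} is the cofiber of the induced map $\cof(a)\to U'$. The defect vanishes exactly for fiber sequences. Its formation commutes with exact functors, up to a shift in the contravariant case.

\begin{recollection}[{\cite[Section 2.2]{PTVV13}}]
Let $(\cY,\omega)$ be an $n$-shifted symplectic stack, and let $f\colon\cL\to\cY$ be a morphism whose source has a perfect cotangent complex. An \emph{isotropic structure} on $f$ is a null-homotopy of the closed $2$-form $f^*\omega$. It makes
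\begin{equation}\label{eq:lagrangian}
\TT_{\cL}\xrightarrow{\,df\,}f^*\TT_{\cY}\simeq f^*\TT_{\cY}^\vee[n]\xrightarrow{\,df^\vee[n]\,}\TT_{\cL}^\vee[n]
\end{equation}
into a null sequence. It is \emph{Lagrangian} if \eqref{eq:lagrangian} is a fiber sequence.
\end{recollection}

\begin{definition}
A morphism $a\colon U\to V$ in $\Perf(k)$ is \emph{half-dimensional} if $\mathrm{H}^*(a)$ is injective and $h(V)=2h(U)$.
\end{definition}

\begin{lemma}\label{lem:criterion}
Let $a\colon U\to V$ be half-dimensional. Then every null sequence of the form
\[
U\xrightarrow{\,a\,}V\simeq V^\vee[n]\xrightarrow{\,a^\vee[n]\,}U^\vee[n]
\]
is a fiber sequence.
\end{lemma}

\begin{proof}
As $a$ is injective on cohomology, $V\to U^\vee[n]$ is surjective on cohomology. Hence so is the map $\cof(a)\to U^\vee[n]$ through which it factors. This map is an equivalence, because $h(\cof(a))=h(V)-h(U)=h(U^\vee[n])$.
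\end{proof}

The next lemma is a special case of \cite[Theorem 4.4]{Cal15}. We recall the standard argument.

\begin{lemma}\label{lem:composition}
Let $(\cY_1,\omega_1)$ and $(\cY_2,\omega_2)$ be $n$-shifted symplectic. Let $\cL'\to\cY_1\times\cY_2$ be Lagrangian for $\omega_1\boxplus\omega_2$, and let $\cL\to\cY_2$ be Lagrangian. Then $\cZ=\cL'\times_{\cY_2}\cL\to\cY_1$ is Lagrangian for the concatenated homotopy $\omega_1|_{\cZ}\simeq-\omega_2|_{\cZ}\simeq0$.
\end{lemma}

\begin{proof}
Identify $\TT_{\cY_1}$ and $\TT_{\cY_2}$ with their $n$-shifted duals by $\omega_1$ and $-\omega_2$. On $\cZ$ we get a diagram
\[
\begin{tikzcd}[row sep=small]
\TT_{\cZ}\ar[r]\ar[d]&\TT_{\cL'}\ar[r]\ar[d]&\TT_{\cY_1}\ar[d]\\
\TT_{\cL}\ar[r]\ar[d]&\TT_{\cY_2}\ar[r]\ar[d]&{\TT_{\cL'}^\vee[n]}\ar[d]\\
0\ar[r]&{\TT_{\cL}^\vee[n]}\ar[r]&{\TT_{\cZ}^\vee[n].}
\end{tikzcd}
\]
The upper left square is cartesian by the definition of $\cZ$, and the lower right square is its shifted dual. The other two squares are given by the two Lagrangian structures, so they are cartesian. Hence the outer square is cartesian, and it is the null sequence \eqref{eq:lagrangian} for $\cZ\to\cY_1$.
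\end{proof}

\subsection{The symplectic form on perfect complexes}

\begin{recollection}[\cite{TV07}]\label{rec:moduli}
Consider compactly generated categories, with functors preserving colimits and compact objects. An object $N$ of $\cE_A=\cE\otimes\Mod_A$ is \emph{pseudo-perfect} if $\Hom(G,N)$ is a perfect $A$-module for every $G$ in the subcategory $\cE^c$ of compact objects. These objects form a derived stack $\cM_{\cE}$. The assignment $\cE\mapsto\cM_{\cE}$ is contravariant via right adjoints, and it sends pushouts to pullbacks.

The category $\cE$ is \emph{of finite type} if it is a compact object among compactly generated categories. In that case $\cE$ is smooth, pseudo-perfect objects are compact, and $\cM_{\cE}$ is locally geometric and locally of finite presentation.
\end{recollection}

From now on $\cC=\IndCoh(X)$. This category is of finite type by \cite[Theorem 1.4]{Efi20}, and $\cM\simeq\cM_{\cC}$ by Proposition \ref{prop:comparison}. There are two standard constructions of a $(2-d)$-shifted symplectic form $\omega$ on $\cM$. The body of \cite{LM26} uses (b) below, and its Appendix B uses (a). Our proof applies to either.

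\begin{recollection}\label{rec:forms}
For a derived stack $\cY$ and $E\in\Perf(X\times\cY)$, let $\omega(E)$ be the homotopy class of the pullback of $\omega$ along the classifying morphism $\cY\to\cM$.
\begin{enumerate}
\item[(a)] In \cite[Theorems 2.5 and 2.12]{PTVV13}, one has $\omega(E)=\int_X\ch_2(E)$. Here $\int_X$ is the Künneth projection, from closed forms on $X\times\cY$ to closed forms on $\cY$ with coefficients in $\Gamma(X,\OO_X)$, followed by the Serre trace $\Gamma(X,\OO_X)\to k[-d]$.
\item[(b)] The trivialization of the canonical bundle defines a left Calabi--Yau structure $\sigma$ on $\cC$, which is a $d$-cycle in the negative cyclic complex $\HC^-(\cC^c)$ \cite[Proposition 5.12]{BD19}. In \cite[Main theorem]{BD21}, the class $\omega(E)$ is obtained by pushing $\sigma$ forward along
\[
\Phi_E=\Hom(-,E)^\vee\colon\cC^c\to\Perf(\cY)
\]
and applying the Hochschild--Kostant--Rosenberg map from $\HC^-(\Perf(\cY))$ to closed $2$-forms on $\cY$. For any $\cE$, the same recipe sends $d$-cycles of $\HC^-(\cE^c)$ to closed $2$-forms of degree $2-d$ on $\cM_{\cE}$, naturally in $\cE$.
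\end{enumerate}
\end{recollection}

\begin{lemma}\label{lem:additivity}
For either form, and for every derived stack $\cY$:
\begin{enumerate}
\item $\omega(E)=\omega(E')+\omega(E'')$ for each fiber sequence $E'\to E\to E''$ in $\Perf(X\times\cY)$;
\item $\omega(p^*W)=0$ for each $W\in\Perf(\cY)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Chern character factors naturally through $K$-theory \cite[Theorem 6.5]{HSS17}, which gives (1). The Künneth projection sends $\ch_2(p^*W)=p^*\ch_2(W)$ to $\ch_2(W)\otimes1$. The trace of $1$ is a map $k\to k[-d]$, hence is zero since $d>0$. This gives (2).

(b) We have a fiber sequence of functors $\Phi_{E''}\to\Phi_E\to\Phi_{E'}$. By the additivity theorem \cite{Kel99}, the map induced on $\HC^-_*$ by the middle functor is the sum of those induced by the outer ones, which gives (1). The functor $\Phi_{p^*W}=\Hom(-,\OO_X)^\vee\otimes W^\vee$ factors through $\Perf(k)$, and $\HC^-_d(k)=0$ since $d>0$. This gives (2).
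\end{proof}

In particular, changing the identification $\cM\simeq\cM_{\cC}$ by a shift, as different conventions do, affects only the sign of $\omega$.

\section{The main result}\label{sec:main}

In this section we count dimensions at the triples with $g=0$, and deduce the theorem.

\subsection{Split triples}

Triples form a stable category. For $s=(W,F,g)$ and $s'=(W',F',g')$, we have
\begin{equation}\label{eq:hom}
\Hom(s,s')=\fib\big(\Hom(W,W')\oplus\Hom(F,F')\to\Hom(p^*W,F')\big),
\end{equation}
where the map is $(\alpha,\beta)\mapsto g'\circ p^*\alpha-\beta\circ g$. In particular, the functor $\cof\colon s\mapsto\cof(g)$ is left adjoint to the fully faithful functor $F\mapsto(0,F,0)$.

The stack $\cS$ is the total space of the perfect complex $W^\vee\otimes p_*F$ on $\bPerf(k)\times\cM$. It is therefore locally geometric and locally of finite presentation. Its loop stack at a $k$-point $s$ is the stack of automorphisms of $s$, which is open in the linear stack attached to $\End(s)$. Hence $\TT_{\cS,s}\simeq\End(s)[1]$, and likewise for $\cM$. Since $\pi$ is induced by a linear functor, its differential at $s=(W,F,g)$ is the shift of the map
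\[
a_s\colon\End(s)\to\End(\fib(g))\oplus\End(F)
\]
induced by that functor. We call $s$ \emph{split} if $g=0$.

\begin{lemma}\label{lem:count}
If $s$ is a split $k$-point of $\cS$, then $a_s$ is half-dimensional.
\end{lemma}

\begin{proof}
We have $s=s_0\oplus s_1$ with $s_0=(W,0,0)$ and $s_1=(0,F,0)$. Accordingly $K=\fib(g)=p^*W\oplus F[-1]$. By \eqref{eq:hom}, the map $\End(s)\to\End(K)$ is the direct sum of four maps:
\[
\begin{array}{lclcl}
\Hom(s_0,s_0)&\simeq&\End(W)&\longrightarrow&\End(W)\otimes\Gamma(X,\OO_X),\\[2pt]
\Hom(s_1,s_1)&\simeq&\End(F)&\longrightarrow&\End(F[-1]),\\[2pt]
\Hom(s_0,s_1)&\simeq&\Hom(p^*W,F)[-1]&\longrightarrow&\Hom(p^*W,F[-1]),\\[2pt]
\Hom(s_1,s_0)&\simeq&0&\longrightarrow&\Hom(F[-1],p^*W).
\end{array}
\]
The first is $\alpha\mapsto\alpha\otimes1$. The second and third are equivalences by the adjunction above, since $\fib=\cof[-1]$. Thus $a_s$ is injective on cohomology.

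Put $w=h(\End(W))$, $e=h(\End(F))$ and $m=h(\Hom(p^*W,F))$. Serre duality gives $h(\Hom(F,p^*W))=m$, and $h(\Gamma(X,\OO_X))=2$ by hypothesis. Therefore
\[
h(\End(s))=w+e+m,\qquad h(\End(K))+h(\End(F))=(2w+e+2m)+e,
\]
and the second number is twice the first.
\end{proof}

\subsection{The syzygy correspondence}

\begin{theorem}\label{thm:correspondence}
The morphism $\pi\colon\cS\to\cM\times\cM$ admits an isotropic structure for $\omega\boxplus\omega$, and every isotropic structure on it is Lagrangian.
\end{theorem}

\begin{proof}
The universal triple gives a fiber sequence $K\to p^*W\to F$ on $X\times\cS$. By Lemma \ref{lem:additivity}, the class of $\pi^*(\omega\boxplus\omega)$ is
\[
\omega(K)+\omega(F)=\omega(p^*W)=0.
\]
So an isotropic structure exists.

Choose any such structure, and let $N\in\Perf(\cS)$ be the defect of the null sequence \eqref{eq:lagrangian}. By Lemmas \ref{lem:criterion} and \ref{lem:count}, the fiber of $N$ vanishes at every split $k$-point. Given an arbitrary $k$-point $s=(W,F,g)$, consider
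\[
\gamma\colon\mathbb{A}^1\to\cS,\qquad t\mapsto(W,F,tg).
\]
The perfect complex $\gamma^*N$ has zero fiber at $0$. Its support is closed, so it also has zero fiber at some $t\in k^\times$. Multiplication by $t$ on $W$ gives $\gamma(t)\simeq s$, so the fiber of $N$ at $s$ is zero. As $\cS$ is locally of finite presentation and $k$ is algebraically closed, Nakayama's lemma gives $N\simeq0$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $(1-d)$-shifted Lagrangian $i\colon\cL\to\bPerf(X)$, there is a $(1-d)$-shifted Lagrangian structure on $\fib\circ\, q\colon\Syz^{\cL}(X)\to\bPerf(X)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:correspondence}, Lemma \ref{lem:composition} applies to $\pi$ and $i$.
\end{proof}

\begin{example}
The zero object $\Spec(k)\to\cM$ is Lagrangian, since $\omega(0)=0$ and $\End(0)\simeq0$. For this $\cL$, the morphism $\fib\circ\, q$ is $p^*\colon\bPerf(k)\to\bPerf(X)$. Thus \cite[Theorem 1.0.2]{LM26}, the key input of the original proof, comes out as a special case.
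\end{example}

\begin{remark}
At the triple $(k,0,0)$, the sequence \eqref{eq:lagrangian} for $\pi$ reads $k[1]\to\Gamma(X,\OO_X)[1]\to k[1-d]$. So the hypothesis on $\Gamma(X,\OO_X)$ is necessary for $\pi$ to be Lagrangian.
\end{remark}

\section{Calabi--Yau structures}\label{sec:CY}

In this section $\omega$ is the form of Recollection \ref{rec:forms}(b). We deduce the second assertion of Theorem \ref{thm:intro_main} from Lemmas \ref{lem:criterion} and \ref{lem:count}.

\subsection{Bimodules and relative Calabi--Yau structures}

\begin{recollection}[{\cite[Section 2]{BD19}}]\label{rec:bimodules}
Bimodules over $\cE^c$ are the same as colimit-preserving endofunctors of $\cE$. The \emph{perfect} bimodules form the thick subcategory generated by the functors $\Hom(x,-)\otimes y$ with $x,y\in\cE^c$, and they carry the bimodule duality $N\mapsto N^!$. Smoothness of $\cE$ means that $\Id_{\cE}$ is perfect. Suppose that $f$ preserves colimits and compact objects, and has right adjoint $r$. Then $N\mapsto fNr$ sends $\Hom(x,-)\otimes y$ to $\Hom(fx,-)\otimes fy$, so it preserves perfect bimodules.

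For $s\in\cE$ pseudo-perfect, put $R_s(N)=\Hom(N(s),s)$. This functor is represented by the bimodule $B(x,y)=\Hom(x,s)\otimes\Hom(y,s)^\vee$, which is its own $k$-linear dual. Hence, naturally in the perfect bimodule $N$,
\begin{equation}\label{eq:duality}
R_s(N^!)\simeq N\otimes_{(\cE^c)^{\mathrm{op}}\otimes\cE^c}B\simeq R_s(N)^\vee.
\end{equation}
\end{recollection}

\begin{recollection}[\cite{BD19,BD21}]\label{rec:relative}
Let $f\colon\cB\to\cE$ be a functor between smooth categories that preserves colimits and compact objects. Let $r$ be its right adjoint and $c\colon fr\to\Id$ the counit. Fix a left Calabi--Yau structure $\sigma_{\cB}$ of dimension $d$ on $\cB$. It gives an equivalence $(fr)^![d]\simeq fr$. A null-homotopy $\tau$ of $f_*\sigma_{\cB}$ in $\HC^-(\cE^c)$ makes
\begin{equation}\label{eq:CY}
\Id^![d]\xrightarrow{\,c^![d]\,}(fr)^![d]\simeq fr\xrightarrow{\,c\,}\Id
\end{equation}
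into a null sequence of perfect bimodules. If \eqref{eq:CY} is a fiber sequence, then $\tau$ is a \emph{relative left Calabi--Yau structure} of dimension $d+1$ with boundary $\sigma_{\cB}$.

The natural map of Recollection \ref{rec:forms}(b) sends $\tau$ to an isotropic structure on $\cM_{\cE}\to\cM_{\cB}$. When $\tau$ is a relative left Calabi--Yau structure, this is the Lagrangian structure \emph{induced} by $\tau$.
\end{recollection}

\subsection{The category of triples}

\begin{construction}
Let $\cT$ be the category of triples $(W,F,g)$ with $W\in\Mod_k$, $F\in\cC$ and $g\colon W\otimes\OO_X\to F$. It is the fiber product of the functors
\[
\Hom(\OO_X,-)\colon\cC\to\Mod_k,\qquad\ev_1\colon\Fun(\Delta^1,\Mod_k)\to\Mod_k,
\]
or equivalently the pushout along their left adjoints. As a pushout of categories of finite type, $\cT$ is of finite type, hence smooth. Passing to moduli of objects gives $\cM_{\cT}\simeq\cS$.

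Put $\ev_0(W,F,g)=W\otimes\OO_X$, so that $\fib\to\ev_0\to\ev_1$ is a fiber sequence of colimit-preserving functors $\cT\to\cC$. By \eqref{eq:hom}, the last two have left adjoints, given on $G\in\cC^c$ by
\[
\ev_1^L(G)=(0,G,0),\qquad\ev_0^L(G)=\Hom(G,\OO_X)^\vee\otimes(k,\OO_X,\mathrm{id}).
\]
Hence $\fib$ has the left adjoint $\fib^L=\cof(\ev_1^L\to\ev_0^L)$. All three left adjoints preserve compact objects. Let
\[
f=(\fib^L,\ev_1^L)\colon\cC\times\cC\to\cT.
\]
Its right adjoint is $r=(\fib,\ev_1)$, which induces $\pi$ on moduli of objects.
\end{construction}

\begin{lemma}\label{lem:detect}
Let $N$ be a perfect bimodule on $\cT$. If $R_s(N)\simeq0$ for every split $k$-point $s$ of $\cS$, then $N\simeq0$.
\end{lemma}

\begin{proof}
Let $Y=\Spec(k)\sqcup X$. This is a proper Gorenstein scheme, and $\IndCoh(Y)=\Mod_k\times\cC$. By \eqref{eq:hom}, the functor $z\colon\IndCoh(Y)\to\cT$ given by $(W,F)\mapsto(W,F,0)$ has the left adjoint $\rho(W,F,g)=(W,\cof(g))$. The functor $\rho$ is conservative, and every triple is an extension of $(W,0,0)$ by $(0,F,0)$. So it suffices to show that $N'=\rho Nz$ vanishes. Since $z$ preserves colimits, $\rho$ preserves compact objects, and $N'$ is a perfect bimodule.

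Let $P,P'\in\Perf(Y)$. The complex $\Hom(N'P,P')\simeq\Hom(NzP,zP')$ is a summand of $R_{z(P\oplus P')}(N)$, so it vanishes. Moreover $N'P\in\DCoh(Y)$, because $N'$ is perfect and $P$ is pseudo-perfect. As the dualizing complex of $Y$ is invertible, Serre duality gives $\Hom(P',N'P)\simeq0$ for all $P$ and $P'$.

By Gorenstein duality and the Künneth formula \cite[Proposition 4.6.2]{Gai13}, the assignment $\Hom(x,-)\otimes y\mapsto x^\vee\boxtimes y$ embeds perfect bimodules fully faithfully in $\DCoh(Y\times Y)$. If $Q$ is the image of $N'$, the Yoneda lemma gives
\[
\Hom(P^\vee\boxtimes P',Q)\simeq\Hom(P',N'P)\simeq0.
\]
The objects $P^\vee\boxtimes P'$ generate $\QCoh(Y\times Y)$ \cite[Lemma 3.4.1]{BV03}. Hence $Q\simeq0$, and so $N'\simeq0$.
\end{proof}

\begin{proposition}\label{prop:CY}
The cycle $f_*(\sigma,\sigma)$ is null-homotopic, and every null-homotopy of it is a relative left Calabi--Yau structure on $f$.
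\end{proposition}

\begin{proof}
By additivity, the class of $f_*(\sigma,\sigma)=(\fib^L)_*\sigma+(\ev_1^L)_*\sigma$ equals that of $(\ev_0^L)_*\sigma$. It is zero, because $\ev_0^L$ factors through $\Perf(k)$ on compact objects and $\HC_d^-(k)=0$.

Choose any null-homotopy, and let $N$ be the defect of \eqref{eq:CY}. Let $s$ be a split $k$-point of $\cS$. By adjunction, $R_s(c)$ is the map $a_s\colon\End(s)\to\End(rs)$. So, by \eqref{eq:duality}, the functor $R_s$ turns \eqref{eq:CY} into a null sequence
\[
\End(s)\xrightarrow{\,a_s\,}\End(rs)\simeq\End(rs)^\vee[-d]\xrightarrow{\,a_s^\vee[-d]\,}\End(s)^\vee[-d].
\]
This is a fiber sequence by Lemmas \ref{lem:criterion} and \ref{lem:count}. Thus $R_s(N)\simeq0$, and Lemma \ref{lem:detect} gives $N\simeq0$.
\end{proof}

Fix such a null-homotopy $\tau$, independently of $\cL$. Any isotropic structure on $\pi$ may be used in the proof of Theorem \ref{thm:main}, and we use the one induced by $\tau$.

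\begin{theorem}\label{thm:main_CY}
Suppose that the Lagrangian $i\colon\cL=\cM_{\cD}\to\cM$ is induced by a relative left Calabi--Yau structure $\tau_{\cD}$ of dimension $d+1$ on a functor $\cC\to\cD$. Then the Lagrangian structure on $\fib\circ\, q$ is also induced by a relative left Calabi--Yau structure of dimension $d+1$.
\end{theorem}

\begin{proof}
Let $\cD'=\cT\sqcup_{\cC}\cD$ be the pushout along $\ev_1^L$, and let $f'\colon\cC\to\cD'$ be induced by $\fib^L$. By Recollection \ref{rec:moduli}, we have $\cM_{\cD'}\simeq\Syz^{\cL}(X)$, and $f'$ induces $\fib\circ\, q$.

The gluing theorem \cite[Theorem 6.2]{BD19} states that two relative left Calabi--Yau structures, with opposite boundaries on a common component, concatenate to one on the pushout along that component. Applied to $\tau$ and $-\tau_{\cD}$, it says that the null-homotopy
\[
f'_*\sigma\simeq-(\ev_1^L)_*\sigma\simeq0\quad\text{in }\HC^-\big((\cD')^c\big)
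\]
is a relative left Calabi--Yau structure on $f'$. By the naturality in Recollection \ref{rec:forms}(b), it induces the concatenated homotopy of Lemma \ref{lem:composition}. That homotopy is the Lagrangian structure of Theorem \ref{thm:main}.
\end{proof}

\appendix

\section{Perfect complexes as a moduli of objects}\label{app}

The following statement is implicit in \cite{BD21}, and is a special case of \cite[Theorem 1.0.3]{LM26}. Since $X$ is proper and Gorenstein, it has a direct proof.

\begin{proposition}\label{prop:comparison}
The inclusion $\Perf(X)\subset\DCoh(X)$ induces an equivalence $\bPerf(X)\simeq\cM_{\cC}$.
\end{proposition}

\begin{proof}
Ind-completing the inclusion and tensoring with $\Mod_A$ gives a fully faithful functor $\Xi\colon\QCoh(X_A)\to\cC_A$. Its right adjoint $\Psi$ sends $G\otimes A$ to $G\otimes A$ for $G\in\DCoh(X)$, and both functors commute with base change in $A$. The category $\Perf(X_A)$ is generated as a thick subcategory by the objects $P\otimes A$ with $P\in\Perf(X)$. By Serre duality, $\Hom(G,P)\in\Perf(k)$. So $\Xi$ sends perfect complexes to pseudo-perfect objects.

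It remains to show that every pseudo-perfect $N\in\cC_A$ arises in this way. Both stacks commute with filtered colimits in $A$, so we may assume that $A$ is of finite presentation. By Recollection \ref{rec:moduli}, the object $N$ is compact, so it lies in the thick subcategory generated by the objects $G\otimes A$. We use twice the standard fact that a bounded coherent complex on a noetherian scheme is perfect if its derived fibers at closed points are bounded.

Suppose first that $A=k$, so that $N\in\DCoh(X)$. Write $(-)^\vee$ for the duality $R\mathcal{H}om(-,\OO_X)$ of $\DCoh(X)$. For each closed point $x$, the complex $\Hom(N^\vee,k(x))[-d]\simeq\Hom(k(x),N)$ is bounded. Hence $N^\vee$ is perfect, and so is $N$.

In general, $E=\Psi N$ is almost perfect, and $E\otimes_A\pi_0A$ is bounded coherent, since this holds for each $G\otimes A$. By the case $A=k$, the restriction of $E$ over each closed point of $\Spec(A)$ is perfect. Hence $E\otimes_A\pi_0A$ is perfect. So $E$ is almost perfect of finite Tor-amplitude, and is therefore perfect \cite[Proposition 7.2.4.23]{Lur17}.

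The cofiber $Q$ of the counit $\Xi E\to N$ is now pseudo-perfect. It vanishes over each closed point of $\Spec(A)$, again by the case $A=k$. Nakayama's lemma, applied to the perfect $A$-modules $\Hom(G,Q)$, gives $Q\simeq0$.
\end{proof}

\end{document}
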